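# The Sign of the Tutte Polynomial on the Lines $x=-1$ and $y=-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Jerrum showed that computing the sign of the Tutte polynomial at $(t,-1)$ or $(-1,t)$ is #P-hard for $0<t<11/27$ and easy for $t\ge1$. They left the two intervening line segments unresolved. We settle both: the problem is #P-hard for $t<1/2$ and solvable in polynomial time for $t\ge1/2$. The algorithm rests on two sharp zero-free theorems. If $M$ is a simple connected graphic or cographic matroid, then $T_M(x,-1)>0$ for $(\sqrt5-1)/2<x<1$. On any compact subinterval of $(1/2,1)$ the same inequality holds for all but finitely many such $M$.

**MSC codes:** 05C31 (Primary); 05B35, 05C40, 68Q17, 82B20 (Secondary).

## 1. Introduction

For fixed real algebraic numbers $x$ and $y$, let $\mathrm{Sign}(x,y)$ be the problem of deciding whether the Tutte polynomial $T_G(x,y)$ of a given graph $G$ is positive, negative or zero. Loops and multiple edges are allowed. Goldberg and Jerrum [4] determined the complexity of this problem on most of the plane. On the lines $y=-1$ and $x=-1$ their classification includes the following:

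**Theorem 1.1 (Goldberg and Jerrum).** *The problems $\mathrm{Sign}(t,-1)$ and $\mathrm{Sign}(-1,t)$ are #P-hard for $0<t<11/27$, and are solvable in polynomial time for $t\ge1$.*

In terms of $q=(x-1)(y-1)$, the value $t=11/27$ is $q=32/27$, the endpoint of the last zero-free interval for chromatic polynomials [5, 9]. Apart from the trivial value $t=1/2$, where $q=1$, the segments $11/27\le t<1$ remained open. Here we classify every point on them.

**Theorem 1.2.** *Let $t\in(0,1)$ be algebraic. Then $\mathrm{Sign}(t,-1)$ and $\mathrm{Sign}(-1,t)$ are*

(a) *solvable in polynomial time if $t\ge1/2$;*

(b) *#P-hard, even for planar graphs, if $t<1/2$.*

Part (b) is the easier half. It combines a series-parallel construction with a reduction from [4], in the strengthened form due to Galanis, Goldberg and Herrera-Poyatos [3]. Part (a) follows from our main result, in which $\tau=(1+\sqrt5)/2$.

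**Theorem 1.3.** *Let $M$ range over the simple connected matroids that are graphic or cographic.*

(a) *$T_M(x,-1)>0$ for all $x\in(1/\tau,1)$.*

(b) *For each compact interval $I\subset(1/2,1)$, all but finitely many $M$ satisfy $T_M(x,-1)>0$ throughout $I$.*

Both constants are best possible. In fact:

**Corollary 1.4.** *The zeros in $(1/2,1)$ of the polynomials $T_G(t,-1)$ and $T_G(-1,t)$, taken over all graphs $G$, form a decreasing sequence that starts at $1/\tau$ and converges to $1/2$.*

The closest earlier sign theorems are those of Jackson and Sokal [6]. They give every edge its own weight, confine the weights to an interval that is invariant under series and parallel reduction, and apply deletion-contraction. We use this scheme too, but for $q>0$ their theorems cannot reach $y=-1$. Two parallel edges with $y=-1$ cancel each other. A contraction can therefore disconnect the graph and produce a term of the wrong sign, and in a complete graph every contraction disconnects it.

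We overcome this by treating the three elements of a triangle together, through identities in which the cancellation does not occur. The triangle has to be chosen with care, and the choice is different for graphic and for cographic matroids.

Section 2 sets up the identities, and Section 3 collects facts about 3-connected graphs. Section 4 proves an invariance theorem for weighted matroids. Sections 5, 6 and 7 treat the intervals $(1/\tau,1)$, $(1/2,1)$ and $(0,1/2)$. Section 8 poses two questions.

## 2. The weighted Tutte polynomial

### 2.1 Definition

Matroid terminology follows Oxley [7]. Fix $q\ne0$ and put $\varepsilon=1-q$. For a matroid $M$ with ground set $E$, rank function $r$ and real weights $(y_e)_{e\in E}$, define

$$W(M)=(-q)^{r(E)}\sum_{A\subseteq E}q^{-r(A)}\prod_{e\in A}(y_e-1).$$

This is a normalization of the multivariate Tutte polynomial [8], with $v_e=y_e-1$. If all weights equal $-1$, then

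$$W(M)=2^{r(E)}\,T_M(x,-1),\qquad x=1-q/2. \tag{2.1}$$

Since $T_G(-1,x)=T_{M^*(G)}(x,-1)$, the two lines of our title correspond to graphic and to cographic matroids.

### 2.2 Elementary identities

The rules in this subsection are well known [6, 8].

**Direct sums.** $W$ is multiplicative over direct sums. A loop $e$ contributes the factor $y_e$, and a coloop contributes $\varepsilon-y_e$.

**Deletion-contraction.** If $e$ is neither a loop nor a coloop, then

$$W(M)=W(M\setminus e)+(1-y_e)\,W(M/e). \tag{2.2}$$

**Parallel pairs.** Two parallel elements of weights $y_1,y_2$ may be *merged* into one of weight $y_1y_2$. An element of weight $1$ may be deleted, at the cost of a factor $-q$ if this lowers the rank. We say that a parallel pair *cancels* if both weights are $-1$.

**Basepoints and 2-sums.** Let $p$, the *basepoint*, be neither a loop nor a coloop. Sum $q^{-r(A)}\prod_{e\in A}(y_e-1)$ over the sets $A\subseteq E\setminus p$ that span $p$ to get $\Sigma_1$, and over those that do not to get $\Sigma_0$. Put

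$$K=(-q)^{r(E)-1}\Sigma_0,\qquad J=(-q)^{r(E)-1}(\Sigma_0+q\Sigma_1),\qquad X(M)=(K,J).$$

These quantities do not involve $y_p$, and

$$W(M)=\varepsilon K-y_pJ. \tag{2.3}$$

For $q\neq1$, a linear identity for $W$ that holds for all $y_p$ is therefore an identity for $X$. For instance, adding an element of weight $a$ parallel to $p$ changes $(K,J)$ into $(K,aJ)$.

Suppose that $M$ is the 2-sum of $M_A$ and $M_B$ along a common basepoint. The rank of a set in $M$ is the sum of the ranks of its two parts, less one if both parts span the basepoint. This gives

$$W(M)=\varepsilon K_AK_B-J_AJ_B. \tag{2.4}$$

So if $K_A\ne0$, the part $M_A$ acts as a single element of weight $J_A/K_A$, with prefactor $K_A$. For a three-element circuit with weights $y_1,y_2$ off the basepoint, we have $K=1+\varepsilon-y_1-y_2$, and $J/K$ is the series weight

$$y_1\bowtie y_2=\frac{\varepsilon-y_1y_2}{1+\varepsilon-y_1-y_2}. \tag{2.5}$$

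### 2.3 Triangle identities

Let $\{e,f,g\}$ be a circuit of $M$. Write $W[a,b,c]$ for $W(M)$ when $(y_e,y_f,y_g)=(a,b,c)$. Write $W_e[t]$ for $W(M/e)$ when $f$ and $g$ are merged into one element of weight $t$, and define $W_f[t]$ similarly.

The polynomial $W$ is affine in each weight, and $-\partial W/\partial y_e=W(M/e)$ depends on $y_f,y_g$ only through their product. The same holds with $e,f,g$ permuted. Hence

$$W[a,b,c]=h-a\,c_e-b\,c_f-c\,c_g+abc\,d,\qquad W_e[t]=c_e-td,\qquad W_f[t]=c_f-td, \tag{2.6}$$

where $h,c_e,c_f,c_g,d$ depend only on the other weights. Comparing the coefficients of these five quantities proves the following identities:

$$W[a,-1,-1]=W[1,1,-1]+(1-a)W_e[t]+2W_f[t],\qquad t=-\frac{1+a}{3-a}; \tag{2.7}$$

$$W[-1,-1,-1]=W[b,b,-1]+(1+b)\bigl(W_e[t]+W_f[t]\bigr),\qquad t=\frac{1-b}{2}; \tag{2.8}$$

$$W[-1,-1,-1]=\delta W[0,-1,-1]+(1-\delta)W[1,1,-1]+(2-\delta)W_e\!\left[\tfrac{\delta}{2-\delta}\right]+2(1-\delta)W_f[0]. \tag{2.9}$$

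If $M$ is 3-connected with at least four elements, then $W[1,1,-1]=W(M\setminus\{e,f\})$.

## 3. Three lemmas on 3-connected graphs

In this section $G=(V,E)$ is a simple 3-connected graph with at least five vertices. An edge $uv$ is *contractible* if $G-u-v$ is 2-connected. We shall often use the fact that each vertex of a 3-vertex cut has a neighbour in every component left by the cut.

**Lemma 3.1.**

(a) *$G$ has at least $|V|/2$ contractible edges.*

(b) *If $uv$ is contractible and every neighbour of $u$ other than $v$ is adjacent to $v$, then every edge at $u$ is contractible.*

(c) *If $st$ is an edge and all vertices other than $s,t$ have degree at least four, then some contractible edge avoids both $s$ and $t$.*

*Proof.* Part (a) is a theorem of Ando, Enomoto and Saito [1].

(b) Suppose that $c\ne v$ is a neighbour of $u$ and $\{u,c,z\}$ is a cut. Then $z\ne v$, because $uv$ is contractible. Every component of $G-\{u,c,z\}$ contains a neighbour of $u$, and hence contains $v$. This is impossible.

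(c) We use a standard uncrossing argument. Call a 3-vertex cut *marked* if it contains both ends of an edge of $G-s-t$. Suppose that every edge of $G-s-t$ lies in a marked cut.

Since $s$ and $t$ are adjacent, every cut leaves a component avoiding both. Choose a marked cut $T$ and such a component $A$ with $|A|$ minimum, and put $\bar A=V\setminus(T\cup A)$. Take $z\in T\setminus\{s,t\}$, a neighbour $a\in A$ of $z$, and a marked cut $T'\supseteq\{z,a\}$. Split $V\setminus T'$ into nonempty sets $B,\bar B$ with no edge between them.

Suppose that $A\cap B\ne\emptyset$. The neighbours of this set lie in

$$R=(A\cap T')\cup(T\cap T')\cup(T\cap B).$$

As $R$ contains $z$ and $a$, minimality of $A$ forces $|R|\ge4$. The corresponding set for $\bar A\cap\bar B$ has $6-|R|\le2$ elements. Consequently

$$\bar A\cap\bar B=\emptyset,\qquad |T\cap B|>|\bar A\cap T'|,\qquad |A\cap T'|>|T\cap\bar B|.$$

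The same implication holds with $B$ and $\bar B$ exchanged. There are now three cases.

- If $A$ meets both $B$ and $\bar B$, then $\bar A\subseteq T'$. So $T\cap B$ and $T\cap\bar B$ each have at least two elements, which is absurd.
- If $A$ meets only one of them, say $B$, then $\bar B\subseteq T$ and $|\bar B|<|A\cap T'|\le2$. So $\bar B$ is a single vertex of $T$, and its neighbours lie in $T'\subseteq A\cup\{z\}$. But it must have a neighbour in $\bar A$.
- If $A\subseteq T'$, the degree condition gives $|A|=2$. Then $G-T'$ has vertex set $\bar A\cup(T\setminus\{z\})$ and is connected, a contradiction. $\square$

A 3-edge-cut is *nontrivial* if both of its sides have at least two vertices. Call an edge *plain* if it lies in no nontrivial 3-edge-cut.

**Lemma 3.2.**

(a) *Every edge of a triangle of $G$ is plain.*

(b) *For each edge $p$ there are a nonempty set $S\subseteq V$ and a set of plain edges of $G[S]$, called inner edges, such that:*

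- *$p$ is not inner;*
- *each vertex of $S$ meets at most one edge that is not inner;*
- *in a triangle of $G$ that meets $S$, every edge other than $p$ is inner.*

(c) *$G$ has at least $|E|/7$ plain edges.*

*Proof.* At least four edges leave any two-vertex set. So both sides of a nontrivial 3-edge-cut have at least three vertices, and 3-connectivity implies that the cut is a matching. This gives (a).

No two 3-edge-cuts cross. Otherwise submodularity would show that exactly three edges leave each of the four corners. An even number of edges would then leave the union of two corners, a contradiction. It follows that if $S$ is an inclusion-minimal side of a nontrivial 3-edge-cut, then all edges of $G[S]$ are plain.

(b) If there is no nontrivial 3-edge-cut, take $S=V$ and let all edges except $p$ be inner. Otherwise some side of such a cut does not contain both ends of $p$. Take a minimal side $S$ within it, and let the edges of $G[S]$ be inner. The stated properties hold because the cut is a matching.

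(c) Let there be $k$ nontrivial 3-edge-cuts. We may assume $k\ge1$. Since the cuts do not cross, they correspond to the edges of a tree whose nodes carry a partition of $V$, possibly with empty parts [2]. An edge of $G$ is plain exactly when both ends lie at the same node.

A node of degree one or two carries at least one vertex. That vertex has at most one edge in each of the cuts incident with the node, so it meets a plain edge. At least half of the nodes of a tree have degree at most two. Thus the number of plain edges is at least $\max(k/2,\,|E|-3k)\ge|E|/7$. $\square$

**Lemma 3.3.** *Let $v$ have degree three, and let $a,b$ be two of its neighbours. Then $G-\{v,a,b\}$ is connected. The graph obtained from $G-v$ by identifying $a$ and $b$ is 2-connected, apart from a loop if $ab\in E$.*

*Proof.* The graph $G-a-b$ is connected and has $v$ as a leaf, which gives the first claim. Hence the identified vertex is not a cut vertex. No other vertex is one, because $G-v$ is 2-connected. $\square$

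## 4. An invariance theorem

Throughout Sections 4–6 we assume $0<q<1$. We work within one of two classes, the graphic matroids or the cographic matroids. Each is closed under minors and 2-sums.

Fix an interval $Y$ with $-1\in Y\subseteq[-1,1)$. A weighted matroid with a basepoint is *standard* if it is simple and connected, has at least three elements, and has all weights off the basepoint in $Y$.

**Theorem 4.1.** *Let $U\subseteq Y$ be a nonempty interval symmetric about $0$. Suppose that*

(i) *$1+\varepsilon-y_1-y_2>0$ and $y_1\bowtie y_2\in U$ for all $y_1,y_2\in Y$; and*

(ii) *either $1/3\in Y$ or $Y\subseteq[-1,\varepsilon)$.*

*Then every standard graphic or cographic matroid satisfies $K>0$ and $J/K\in U$.*

Note that $Y$ is not closed under parallel reduction. To keep track of which cancellations are harmless, call a weighted matroid with a basepoint *sound* if the following operations reduce it to a standard one:

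- merging parallel pairs;
- deleting elements of weight $1$ without lowering the rank;
- removing coloops of weight less than $\varepsilon$.

A merged pair containing the basepoint becomes the new basepoint, and the basepoint is never removed. A sound matroid has $X=\alpha(K',aJ')$, where $\alpha>0$, $|a|\le1$, and $(K',J')$ belongs to the resulting standard matroid.

*Proof of Theorem 4.1.* The set $\mathcal C=\{(K,J):K>0,\ J/K\in U\}$ is a convex cone. It is preserved by $J\mapsto aJ$ for $|a|\le1$. We show that $X(M)\in\mathcal C$ by induction on $|E|$. By the inductive hypothesis, every sound matroid with fewer elements than $M$ has $X\in\mathcal C$.

Choose $\beta\in Y$ that is nonnegative and at least as large as every weight, with $\beta\ge1/3$ if $1/3\in Y$. Since $X$ is affine in each weight, we may assume that every weight is $-1$ or $\beta$. For fixed $M$ and $\beta$ we use a second induction, on the number of weights equal to $-1$. The basepoint $p$ carries no weight, so a pair containing $p$ never cancels.

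If $|E|=3$, the claim is hypothesis (i). Otherwise we distinguish four cases.

**Case 1: $M$ is not 3-connected.** Write $M$ as a 2-sum of smaller connected matroids $M_A$ and $M_B$ along an element $z$, with $p$ in $M_B$. Each part is simple, except that $z$ may have one parallel partner. Thus $M_A$, with basepoint $z$, is sound, and so $K_A>0$ and $J_A/K_A\in U$. Give $z$ this weight in $M_B$. Then $M_B$, with basepoint $p$, is sound, and $X(M)=K_AX(M_B)$ by (2.4).

In the remaining cases $M$ is 3-connected. For each $e\ne p$, the matroid $M\setminus e$ is then standard. By (2.2), we are done whenever some $M/e$ is sound.

**Case 2: $M=M(K_4)$.** Let $p=st$, and let $u,v$ be the other vertices. If some weight is $\beta$, we may assume by symmetry that it is on $sv$ or $uv$. Then $M/su$ is sound. If all five weights are $-1$, direct calculation gives $K=(2-q)(8-q)$ and $J=-q(2-q)$. Hence

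$$|J/K|=\frac{q}{8-q}<\frac{q}{4-q}=|(-1)\bowtie(-1)|,$$

and so $J/K\in U$.

**Case 3: $M=M(G)$, where $G$ is simple and 3-connected with at least five vertices.** By Lemma 3.1(a) there is a contractible edge $e=uv\ne p$. At least three other vertices are adjacent to $u$ or $v$. Call such a vertex $c$ *dead* if $uc$ and $vc$ are both edges and they cancel in $M/e$. Call it *live* otherwise.

If two or more vertices are live, then $M/e$ is sound, since $G-u-v$ is 2-connected. So assume that at most one is live. Then at least two are dead, and we may name $u,v$ so that every neighbour of $u$ other than $v$ is adjacent to $v$.

Choose a dead vertex $c$, put $f=uc$ and $g=vc$, and apply (2.7) with $a=y_e$. Here $t\in[-1,0]$, and all coefficients are positive. We check that all three terms are sound.

In $G\setminus\{e,f\}$, the vertex $u$ retains its edge to a second dead vertex, and $G-u$ is 2-connected. So either $G\setminus\{e,f\}$ is 2-connected, or it is $G-u$ with a pendant edge of weight $-1$.

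In $G/e$, the contracted vertex is joined to the 2-connected graph $G-u-v$ by the edge of weight $t$. If another edge at this vertex survives cancellation, the resulting graph is 2-connected. If not, the edge of weight $t<\varepsilon$ is a coloop, and $p$ lies in $G-u-v$.

The same reasoning applies to $G/f$, because $f$ is contractible by Lemma 3.1(b).

**Case 4: $M=M^*(G)$, with $G$ as in Case 3.** Deletion in $M$ is contraction in $G$, and coloops of $M$ are loops of $G$. If $e$ is plain, the parallel pairs of $M/e$ are exactly the pairs of remaining edges at those ends of $e$ that have degree three. Also $M/e$ is connected, of rank $|E|-|V|\ge3$.

It follows that $M/e$ is sound if no pair cancels. Lemma 3.3 deals with a single cancellation:

> (∗) If exactly one pair $\{va,vb\}$ cancels, then deleting it preserves the rank and leaves a connected matroid, together with the coloop $ab$ if this edge exists. So $M/e$ is sound unless $ab$ is $p$ or has weight at least $\varepsilon$.

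Take $S$ and the inner edges from Lemma 3.2(b). Call a vertex of $S$ *full* if it has degree three and all its edges are different from $p$ and have weight $-1$. If $e$ is inner and has weight $-1$, then cancellation in $M/e$ occurs only at full ends of $e$.

Suppose first that no vertex is full. If some inner edge $e$ has weight $-1$, nothing cancels in $M/e$. If none has, then each vertex of $S$ meets at most one edge of weight $-1$, and nothing cancels for any inner $e$. Either way we are done. So assume that a full vertex exists.

*Subcase $1/3\in Y$.* We apply (2.8), with $b=\beta$, to the three edges $e,f,g$ at a full vertex $u$, where $e$ and $f$ are inner. The first term is covered by the second induction. Also $t=(1-\beta)/2$ lies in $[0,\beta]\subseteq Y$. It remains to choose $u,e,f$ so that the other two terms are sound. In each of them the pair at $u$ has weight $t$, so at most one pair cancels.

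Suppose that some full vertex lies in a triangle of $G$ whose opposite edge is $p$ or has weight $\beta$. Take that vertex as $u$, and its two edges in the triangle as $e,f$. Their other ends are not full, so nothing cancels.

Otherwise take any full vertex and any two inner edges at it. A coloop arising in (∗) is then different from $p$ and has weight $-1$, so both terms are sound.

*Subcase $Y\subseteq[-1,\varepsilon)$.* Now every coloop other than $p$ is harmless. If a full vertex $u$ is adjacent to both ends $s,t$ of $p$, then $M/us$ is sound by (∗).

Otherwise $p$ cannot arise as a coloop at a full vertex. Apply (2.7) with $a=-1$ at any full vertex, with $e$ and $f$ inner. The two contractions are sound by (∗). The graph $G/\{e,f\}$ is the graph of Lemma 3.3 with one edge added, so $M\setminus\{e,f\}$ is sound as well. $\square$

## 5. The interval $x\in(1/\tau,1)$

*Proof of Theorem 1.3(a).* Here $\varepsilon=2x-1$ lies in $(\sqrt5-2,1)$. We apply Theorem 4.1 with $Y=[-1,\varepsilon)$ and $U=(-\varepsilon,\varepsilon)$.

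For $y_1,y_2\in Y$, the denominator of (2.5) is positive. The inequality $y_1\bowtie y_2<\varepsilon$ is equivalent to $(\varepsilon-y_1)(\varepsilon-y_2)>0$, which holds. The inequality $y_1\bowtie y_2>-\varepsilon$ is equivalent to

$$(y_1+\varepsilon)(y_2+\varepsilon)<2\varepsilon(1+\varepsilon).$$

The left side is at most $\max\{4\varepsilon^2,(1-\varepsilon)^2\}$, and this is less than the right side for $\sqrt5-2<\varepsilon<1$.

Thus $|J|<\varepsilon K$ for every standard matroid. When all weights are $-1$, equation (2.3) gives $W=\varepsilon K+J>0$. The only nonempty simple connected matroid with fewer than three elements is a coloop, for which $T=x>0$. $\square$

**Example 5.1.** The $n$-element circuit is both graphic and cographic, and it has

$$T(x,-1)=x+x^2+\dots+x^{n-1}-1.$$

For $n=3$ the positive zero is $1/\tau$. As $n\to\infty$ the zero decreases to $1/2$. So neither constant in Theorem 1.3 can be lowered.

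## 6. The interval $x\in(1/2,1)$

For general $q\in(0,1)$, Theorem 4.1 no longer gives $J>-\varepsilon K$ directly. It does give this inequality when some element has weight $0$. We shall show that a large matroid is, up to a small error, a positive combination of matroids containing such an element.

### 6.1 Elements of weight zero

Put

$$w=\max(1/3,\sqrt\varepsilon\,),\qquad Y=[-1,w].$$

The denominator of (2.5) is positive on $Y^2$. Hence $\bowtie$ is monotone in each variable and takes its extreme values at the corners. There we have

$$|(-1)\bowtie(-1)|=\frac{1-\varepsilon}{3+\varepsilon}<w,\qquad |(-1)\bowtie w|=\frac{\varepsilon+w}{2+\varepsilon-w}<w,\qquad |w\bowtie w|<w.$$

The middle inequality says that $(w-\varepsilon)(1-w)>0$. In the last one, the left side is $0$ if $w=\sqrt\varepsilon$, and is $(1/9-\varepsilon)/(1/3+\varepsilon)$ otherwise.

Let $w_0<w$ be the largest of these three values. By Theorem 4.1, every standard matroid satisfies

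$$K>0,\qquad |J|\le w_0K. \tag{6.1}$$

For $e\ne p$, let $X^e=(K^e,J^e)$ be the value of $X(M)$ when $y_e$ is changed to $0$.

**Lemma 6.1.** *If $M$ is standard, then $K^e\ge K/4$ and $-\varepsilon K^e\le J^e\le\varepsilon K^e/w$.*

*Proof.* Write $K=K^e(1+sy_e)$. This is positive for $-1\le y_e\le1/3$, so $-3<s<1$. The first claim follows.

For the second, set $y_e=0$ and use $e$ as the basepoint. By (2.3) and (6.1), $W(M)>0$ for all $y_p\in Y$. In other words $\varepsilon K^e-y_pJ^e>0$. Now take $y_p=-1$ and $y_p=w$. $\square$

### 6.2 Splitting off an element of weight zero

Put

$$\delta=\min\{\varepsilon,\ 1-w,\ 1-w_0/w,\ 1/80\}.$$

Call $(K',aJ')$ an *$m$-vector* if $(K',J')$ comes from a standard matroid with at least $m$ elements, and either $a=1$ or $|a|\le w$. We say that $M$ *splits at $e$ relative to $p$* if, with basepoint $p$,

$$X(M)=\delta X^e+\sum_i\alpha_iX_i, \tag{6.2}$$

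where $\alpha_i\ge0$ and each $X_i$ is a $(\sqrt{|E|}-7)$-vector. A coefficient larger than $\delta$ on $X^e$ is equally good, since the excess can be moved into the sum.

**Proposition 6.2.** *Let $M$ be a 3-connected graphic or cographic matroid with at least $100$ elements, all of weight $-1$.*

(a) *For every $p$ there is an $e\neq p$ such that $M$ splits at $e$ relative to $p$.*

(b) *There are distinct $e,p$ such that $M$ splits at each relative to the other.*

We first treat one local configuration, using a star-triangle exchange. Let $G$ be the simple 3-connected graph with $M=M(G)$ or $M=M^*(G)$. By a *good triad* we mean:

- in the graphic case, the three edges at a vertex of degree three;
- in the cographic case, a triangle of $G$ in which at least two vertices have degree three.

**Lemma 6.3.** *With $M$ as in Proposition 6.2, let $T$ be a good triad. Then $M$ splits at every $e\in T$ relative to every $p\notin T$.*

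*Proof.* The matroid $M\setminus T$ is simple and connected. In the cographic case, connectivity follows from the first claim of Lemma 3.3.

Write $T=\{e_1,e_2,e_3\}$ with $e=e_3$. In $G$, replace the star $T$ by a triangle, or the triangle $T$ by a star. This gives a matroid $M'$ of the same class, in which $T$ is replaced by a circuit $\{f_1,f_2,f_3\}$ spanned by $M\setminus T$. With the natural labelling, $M/e_i$ is $M'\setminus f_i$, where $e_j$ corresponds to $f_k$ for $\{i,j,k\}=\{1,2,3\}$.

Let $V[a,b,c]$ be $W(M')$ with these weights on $f_1,f_2,f_3$. Give $e_3$ the weight $y$. Applying (2.2) to $e_1$ and then to $e_2$ gives

$$W(M)=2V[1,y,-1]+2V[y,1,1]+(\varepsilon-y)V[1,1,1]. \tag{6.3}$$

At $y=-1$, equation (2.6) turns this into

$$W(M)=4V[0,0,0]+(1+\varepsilon)V[1,1,1].$$

Since $V$ is multiaffine, $4V[0,0,0]$ is half the sum of the eight quantities $V[\pm\frac13,\pm\frac13,\pm\frac13]$. By interpolation, any $V[a,b,c]$ with $a,b,c\in[-1,1]$ is a combination of these eight with coefficients of modulus at most $8$. So (6.3) at $y=0$ is such a combination with coefficients of modulus at most $40$.

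As $\delta\le1/80$, the difference $W(M)|_{y=-1}-\delta W(M)|_{y=0}$ is a nonnegative combination of the eight quantities and $V[1,1,1]$. After merging parallel pairs, each of these gives an $(|E|-3)$-vector. Indeed nothing cancels, and any partner of $p$ has weight $\pm1/3$. $\square$

*Proof of Proposition 6.2 for $M=M(G)$.* We claim that if $e=uv$ is contractible and both ends have degree at least four, then $M$ splits at $e$ relative to every edge $p$ vertex-disjoint from $e$.

Define live and dead vertices as in Section 4. If at least two are live, use

$$W(M)=W(M)|_{y_e=0}+W(M/e). \tag{6.4}$$

Otherwise name $u,v$ as before. They now have at least three common neighbours, so we can choose one, $c$, that is not an end of $p$. Apply (2.9) with $f=uc$ and $g=vc$. Since $\delta/(2-\delta)<\varepsilon$, all terms are sound by the argument of Case 3 in Section 4.

In neither identity does $p$ acquire a parallel partner, because the contracted edges are vertex-disjoint from $p$. Each resulting standard graph has at least $|V|-2$ vertices, and hence at least $\sqrt{|E|}-7$ edges. This proves the claim.

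Now let $p=st$. If a vertex outside $\{s,t\}$ has degree three, let $e$ join it to another vertex outside $\{s,t\}$, and use Lemma 6.3. Otherwise use Lemma 3.1(c) and the claim. This proves (a), with $e$ vertex-disjoint from $p$.

For (b), choose $p$ at a vertex of degree three if there is one, and choose $p$ contractible otherwise. Let $e$ be the edge just found. Then $M$ also splits at $p$ relative to $e$, by Lemma 6.3 or by the claim. $\square$

*Proof of Proposition 6.2 for $M=M^*(G)$.* For each plain edge $e=uv$, we construct a set $D(e)\ni e$ of at most seven edges such that $M$ splits at $e$ relative to every $p\notin D(e)$.

If $u$ and $v$ both have degree three and have a common neighbour, let $D(e)$ be the resulting good triad and use Lemma 6.3.

Otherwise let $D(e)$ contain $e$ and, for each end $z$ of degree three with other neighbours $a,b$, the edges $za$, $zb$ and, if it exists, $ab$. We use (6.4). All parallel pairs of $M/e$ cancel. Deleting them amounts to contracting the paths $azb$ in $G\setminus e$. These paths are vertex-disjoint, so the rank is preserved.

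No contracted path is a cut vertex, by Lemma 3.3. No other vertex is one, since $G\setminus e$ is 2-connected. The only loops are the edges $ab$, and they have weight $-1$. Thus $M/e$ is sound, it reduces to a standard matroid with at least $|E|-7$ elements, and $p$ has no partner. So $D(e)$ has the required property.

By Lemma 3.2(c) we can choose $14$ plain edges. They form $91$ unordered pairs. In at most $14\cdot6=84$ of these, one edge lies in the set $D$ of the other. Any remaining pair proves (b).

For (a), let $p=st$, and let $Z$ be the set of vertices of degree three adjacent to both $s$ and $t$. If $p\in D(e)$, then one of the following holds:

- $e=p$;
- $e$ and $p$ share a vertex of degree three;
- $e$ is the third edge at a vertex of $Z$.

If $|Z|\le2$, this excludes at most seven plain edges, and any other plain edge will do. If $|Z|\ge3$, then $s$ has degree at least four. For $z\in Z$, the edge $zs$ is then plain by Lemma 3.2(a), and $p\notin D(zs)$. $\square$

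### 6.3 Large matroids

For $K>0$, let $\ell(K,J)$ be the distance from $J$ to the interval $[-\varepsilon K,\varepsilon K/w]$. The function $\ell$ is convex and positively homogeneous. Multiplication by any $a$ with $|a|\le w$ maps the interval into itself, so $\ell(K,aJ)\le\ell(K,J)$ for such $a$.

Let $\lambda_m$ be the supremum of $\ell(K,J)/K$ over standard matroids with at least $m$ elements. Then $\lambda_m\le1$, the sequence is nonincreasing, and every $m$-vector satisfies $\ell\le\lambda_mK$.

**Proposition 6.4.** *Let $m\ge3$ and $m'=m+(m+7)^2+100$. Then $\lambda_{m'}\le(1-\delta/4)\lambda_m$. Consequently $\lambda_m\to0$, uniformly for $q$ in compact subsets of $(0,1)$.*

*Proof.* Let $M$ be standard with at least $m'$ elements. By convexity we may assume that every weight is $-1$ or $w$. It suffices to write

$$X(M)=\delta X_0+\sum_i\alpha_iX_i, \tag{6.5}$$

where $\alpha_i\ge0$, the $X_i$ are $m$-vectors, $\ell(X_0)=0$ and $K_0\ge K/4$. For then

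$$\ell(X(M))\le\lambda_m(K-\delta K_0)\le(1-\delta/4)\lambda_mK.$$

**Case 1: $M$ has a 2-separation $(A,B)$ with $p\in B$ and $|B|\ge m$.** By (2.4) and (6.1), we may replace $A$ by one element $z$ of weight $y\in[-w_0,w_0]$, at the cost of a positive factor. The weight $y$ is a convex combination of $0$ and one of $\pm w$, and the coefficient of $0$ is at least $\delta$.

With either of these weights on $z$, the matroid $M_B$ gives an $m$-vector after $z$ is merged with its partner, if it has one. Let $X_0$ be the term with weight $0$. If $z$ is not parallel to $p$, then $X_0$ has the required properties by Lemma 6.1. If $z$ is parallel to $p$, then $X_0=(K,0)$, which also has them.

**Case 2: there is no such 2-separation.** If $M$ is 3-connected, put $N=M$ and $z=p$. Otherwise choose a 2-separation $(A,B)$ with $p\in B$ and $|A|$ minimum, and let $N=M_A$, with basepoint $z$. By minimality, $N$ is 3-connected. In both situations $N$ has at least $m'-m$ elements.

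We claim that $N$ splits at some $e$ relative to $z$. If all its weights are $-1$, this is Proposition 6.2(a). If some $e$ has weight $w$, it follows from

$$X(N)=(1-w)X^e(N)+wX(N\setminus e).$$

If $N=M$, we now have (6.5) by Lemma 6.1. If not, then (2.4) expresses $X(M)$ as a linear function of $X(N)$, and we apply this function to (6.2). It sends $X^e(N)$ to $X^e(M)$.

Any other term of (6.2) comes from a standard matroid $N_i$, possibly with one extra element of weight $a\in[-w,w]$ parallel to $z$. The 2-sum of this matroid with $M_B$ is connected. Its only possible parallel pair consists of the extra element and an element of $B$. Merging that pair either gives a weight in $[-w,w]$ or multiplies $J$ by $a$. So the term becomes an $m$-vector, and (6.5) follows.

The convergence is uniform because $\delta$ is a positive continuous function of $q$. $\square$

*Proof of Theorem 1.3(b).* Let $M$ be simple and connected, with $|E|\ge100$ and all weights $-1$. Put $\lambda=\lambda_m$ with $m=\lfloor\sqrt{|E|}\rfloor-7$.

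Suppose first that $M$ has a 2-separation $(A,B)$, with $|B|\ge|A|$. Merge the common basepoint with its partner, if any. Then $|J_A|\le w_0K_A$ and $|J_B|\le(\varepsilon/w+\lambda)K_B$. By (2.4),

$$W(M)\ge K_AK_B\bigl[\varepsilon(1-w_0/w)-\lambda\bigr]\ge K_AK_B(\varepsilon\delta-\lambda).$$

Now suppose that $M$ is 3-connected. Take $e$ and $p$ from Proposition 6.2(b), and use the basepoint $p$. Since $M$ splits at $e$ relative to $p$,

$$W(M)=\varepsilon K+J\ge\delta\,W(M)|_{y_e=0}-\lambda K.$$

Since $M$ splits at $p$ relative to $e$, the first coordinate of (6.2), with basepoint $e$, gives

$$W(M)|_{y_e=0}\ge\delta\,W(M)|_{y_e=y_p=0}=\delta\varepsilon K^e\ge\delta\varepsilon K/4.$$

Therefore $W(M)\ge(\delta^2\varepsilon/4-\lambda)K$.

In both cases $W(M)>0$ as soon as $\lambda<\delta^2\varepsilon/4$. By Proposition 6.4, this holds for all $x\in I$ once $|E|$ is large enough. Now use (2.1). $\square$

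### 6.4 The algorithm

*Proof of Theorem 1.2(a) and Corollary 1.4.* Let $M$ be $M(G)$ or $M^*(G)$, with all weights $-1$. If $t=1/2$, then $q=1$ and $W(M)=(-1)^{r(M)+|E|}$. So let $1/2<t<1$.

Suppose that $M$ has $k$ loops. Delete them, and then delete parallel pairs, two elements at a time, until a simple matroid $M^\circ$ remains. If $M_1,\dots,M_j$ are its components, the rules of Section 2.2 give

$$W(M)=(-1)^k(-q)^{r(M)-r(M^\circ)}\prod_{i=1}^jW(M_i). \tag{6.6}$$

This decomposition can be found in polynomial time. By Theorem 1.3(b), there is a constant $m(t)$ such that $W(M_i)>0$ whenever $M_i$ has at least $m(t)$ elements. The remaining factors come from a fixed finite list. This proves Theorem 1.2(a).

Each $T_{M_i}(x,-1)$ is a nonzero polynomial, since it does not vanish at $x=1/2$. By (6.6) and Theorem 1.3, the zeros in Corollary 1.4 are at most $1/\tau$, and only finitely many lie in any compact subset of $(1/2,1)$. Example 5.1 shows that they include $1/\tau$ and accumulate at $1/2$. $\square$

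## 7. The interval $x\in(0,1/2)$

Now $1<q<2$. We use the following result of Goldberg and Jerrum [4], in the form proved for planar graphs and algebraic parameters in [3, Corollary 57 of the arXiv version].

**Theorem 7.1.** *Let $q\in(1,2)$, $y_1\in(-1,0)$ and $y_2>1$ be real algebraic numbers. It is #P-hard to compute the sign of $W(M(G))$ for planar graphs $G$ with weights in $\{y_1,y_2\}$.*

Identify a weight $y\ne1$ with the point $(x,y)$ on the hyperbola $(x-1)(y-1)=q$. Parallel connection multiplies $y$-coordinates, and series connection multiplies $x$-coordinates. We allow either operation when the product is not $1$. A point is *reachable* from a starting point if it can be obtained by finitely many such operations.

Replacing an edge of reachable weight by the corresponding series-parallel network preserves planarity, and multiplies $W$ by a known nonzero constant. So it suffices to reach weights as in Theorem 7.1.

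**Lemma 7.2.** *Let $1<q<2$ and $c=1-q/2$. Some point with $x>1$ and $y>1$ is reachable from $(c,-1)$.*

*Proof.* It is enough to reach a weight $y>c$. Such a point has $|x|>1$, so two copies in series give $x>1$ and $y>1$.

Connecting weights $a,b$ in series, and then adding weight $-1$ in parallel, gives

$$g(a,b)=\frac{ab+q-1}{2c-a-b}.$$

Fix $a=g(-1,-1)=q/(4-q)$, which lies in $(1/3,1)$. If $a>c$ we are done, so assume $a\le c$. The map $h(b)=g(a,b)$ is an injective Möbius transformation, and

$$h(b)-b=\frac{b^2-2(c-a)b+q-1}{2c-a-b}. \tag{7.1}$$

For $-1<b<c$, the denominator lies in $(0,2)$. We iterate $h$, taking care that the first value to leave $(-1,c)$ is neither $c$ nor $1$.

*Suppose that $q>37/36$.* Since $0\le c-a<1/6$, the numerator of (7.1) is bounded below by a positive constant. Every orbit starting in $(-1,c)$ therefore reaches $[c,\infty)$ within a fixed number of steps. By injectivity, only finitely many starting values first arrive at $c$ or $1$. But the reachable points with $x=c^j$, $j\ge2$, supply infinitely many starting values in $(-1,0)$.

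*Suppose that $q\le37/36$.* Then $a<0.35$ and $c>0.48$, so $h(a)<1$. For $b\ge a$, the numerator of (7.1) is at least $q-1$, because $3a>2c$. So the orbit of $a$ increases until it reaches some $b<c$ with $h(b)\ge c$. If $h(b)\notin\{c,1\}$, we are done. If $h(b)=c$, we can reach

$$g(a,c)>\frac{c/3}{c-1/3}>1.$$

If $h(b)=1$, then $b>a$, and we can reach $g(b,b)>g(a,b)=1$. $\square$

*Proof of Theorem 1.2(b).* Put $q=2(1-t)$, so that $c=t$. From $(t,-1)$ we can reach:

- a point with $x,y>1$, by Lemma 7.2;
- a point with $y\in(-1,0)$, namely $y=-q/(4-q)$;
- a point with $x\in(-1,0)$, since many parallel copies of the weight $q/(4-q)$ give $y\to0$ and $x\to1-q$.

By Theorem 7.1, the first two points make $\mathrm{Sign}(t,-1)$ #P-hard. Exchanging series and parallel connection exchanges the two coordinates. So the mirror images of the first and third points are reachable from $(-1,t)$, and $\mathrm{Sign}(-1,t)$ is #P-hard too. $\square$

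## 8. Further questions

The identities of Section 2 hold for every matroid. Our choice of a triangle, however, used the structure of graphs.

**Question 8.1.** Does Theorem 1.3 hold for all simple connected matroids?

A positive answer would extend the algorithm of Section 6.4 to matroids given by an independence oracle.

The proof of Theorem 1.3(b) gives a computable, but very large, bound on the size of the exceptional matroids. The circuits of Example 5.1 show only that exceptions at $x=1/2+\eta$ can have size of order $\log(1/\eta)$.

**Question 8.2.** As $\eta\downarrow0$, how large can a simple connected graphic or cographic matroid with $T_M(1/2+\eta,-1)\le0$ be?

## References

1. K. Ando, H. Enomoto and A. Saito, Contractible edges in 3-connected graphs, *J. Combin. Theory Ser. B* **42** (1987), 87–93.
2. J. Edmonds and R. Giles, A min-max relation for submodular functions on graphs, *Ann. Discrete Math.* **1** (1977), 185–204.
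3. A. Galanis, L. A. Goldberg and A. Herrera-Poyatos, The complexity of approximating the complex-valued Potts model, *Comput. Complexity* **31** (2022); arXiv:2005.01076.
4. L. A. Goldberg and M. Jerrum, The complexity of computing the sign of the Tutte polynomial, *SIAM J. Comput.* **43** (2014), 1921–1952; arXiv:1202.0313.
5. B. Jackson, A zero-free interval for chromatic polynomials of graphs, *Combin. Probab. Comput.* **2** (1993), 325–336.
6. B. Jackson and A. D. Sokal, Zero-free regions for multivariate Tutte polynomials (alias Potts-model partition functions) of graphs and matroids, *J. Combin. Theory Ser. B* **99** (2009), 869–903.
7. J. Oxley, *Matroid Theory*, 2nd edition, Oxford University Press, 2011.
8. A. D. Sokal, The multivariate Tutte polynomial (alias Potts model) for graphs and matroids, in *Surveys in Combinatorics 2005*, Cambridge University Press, 2005, 173–226.
9. C. Thomassen, The zero-free intervals for chromatic polynomials of graphs, *Combin. Probab. Comput.* **6** (1997), 497–506.
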